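\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\providecommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sign}{sign}
\def\i{\mathrm{i}}
\def\e{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Shooting for the Lugiato-Lefever equation]{A shooting proof of the bifurcation theorem for the Lugiato-Lefever equation with nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\"artner, Mandel and Reichel on bifurcation from the constant solutions of
$$
 -da''-(\i-\zeta)a-(1+\i\kappa)|a|^2a+\i f=0
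$$
on the torus. Shooting with $a''(0)$ as the unknown turns the problem into an equation in the plane, to which the implicit function theorem applies. The proof covers both signs of $d$ and includes the turning points of the curve of constant solutions. The transversality condition in the 2018 statement of the theorem contains an algebraic error. We correct it, and we show by a counterexample that a correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The equation
$$
 \i\partial_t a=-(\i-\zeta)a-da_{xx}-(1+\i\kappa)|a|^2a+\i f
$$
describes the light field in a laser-driven Kerr resonator. For $\kappa=0$ it goes back to Lugiato and Lefever \cite{LL}. The real numbers $\zeta$, $d$ and $f$ measure detuning, dispersion and forcing, while $\kappa>0$ accounts for losses through two photon absorption. Frequency combs correspond to nonconstant solutions of the stationary problem
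\begin{equation}\label{eq:LL}
 -da''-(\i-\zeta)a-(1+\i\kappa)|a|^2a+\i f=0\qquad\text{on }\T=\R/2\pi\mathbb Z.
\end{equation}

\medskip

We begin with what is known for $\kappa=0$. Miyaji, Ohnishi and Tsutsumi \cite{MOT} constructed periodic solutions near special constant states by a center manifold reduction. Godey \cite{Go} and Delcey and Haragus \cite{DH} used normal forms of the spatial dynamics. Mandel and Reichel \cite{MR} studied the whole curve of constant solutions by means of the Crandall-Rabinowitz theorem \cite{CR} and global bifurcation theory.

The approach of \cite{MR} was carried over to $\kappa>0$ by G\"artner, Mandel and Reichel \cite{GMR}. Models that also contain free carriers were considered later in \cite{Tr,BR}. Our subject is the main bifurcation result \cite[Theorem~1]{GMR}. All references to \cite{GMR} are to the arXiv version of November 2018.

\medskip

To state it, fix $d\neq0$, $f\neq0$ and $\kappa>0$. A constant solution $(\zeta,a_0)$ is a \emph{bifurcation point} if it is a limit in $\R\times H^2(\T)$ of solutions $(\zeta_n,a_n)$ of \eqref{eq:LL} with $a_n$ nonconstant. We write $\N=\{1,2,\dots\}$ and
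\begin{gather*}
 \Delta(\rho):=(1-3\kappa^2)\rho^2-4\kappa\rho-1,\\
 h(\kappa):=\frac{2\kappa+\sqrt{1+\kappa^2}}{(1-3\kappa^2)^3}\bigl(1-\kappa^2+\kappa\sqrt{1+\kappa^2}\bigr)^2 .
\end{gather*}

\begin{thm}\label{thm:main}
Let $d\neq0$, $f\neq0$ and $\kappa>0$.
\begin{itemize}
\item[(i)] The set of constant solutions of \eqref{eq:LL} is a smooth unbounded curve in $\R\times H^2(\T)$.
\item[(ii)] Let $(\zeta,a_0)$ lie on this curve and put $\rho=|a_0|^2$. Suppose that exactly one of
\begin{equation}\label{eq:k}
 k_{1,2}:=\sqrt{\frac{2\rho-\zeta\pm\sqrt{\Delta(\rho)}}{d}}
\end{equation}
belongs to $\N$ and that, with the corresponding sign,
\begin{equation}\label{eq:T}
 T_\pm:=\rho(\zeta-\rho)\Delta'(\rho)\pm\sqrt{\Delta(\rho)}\,\bigl(\zeta^2-\Delta(\rho)\bigr)\neq0 .
\end{equation}
Then $(\zeta,a_0)$ is a bifurcation point, and a smooth branch of even nonconstant solutions emanates from it.
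\item[(iii)] There are no bifurcation points if $\kappa>\kappa_*$, where $\kappa_*:=0$ for $f^2\le1$ and
$$
 \kappa_*:=\max\bigl\{\kappa\in(0,1/\sqrt3):h(\kappa)\le f^2\bigr\}\qquad\text{for }f^2>1 .
$$
\end{itemize}
\end{thm}

The hypotheses differ from those of \cite[Theorem~1]{GMR} in one formula. In place of \eqref{eq:T}, the condition printed there is
\begin{multline}\label{eq:Told}
 \widetilde T_\pm:=2(3\kappa^2-\rho^2)(\rho-\zeta)-4\kappa\rho(3\rho-\zeta)\\
 \pm\sqrt{\Delta(\rho)}\,\bigl(1+\zeta^2-\rho^2-4\kappa\rho+3\kappa^2\bigr)\neq0 .
\end{multline}
The two expressions agree for $\kappa=0$. For $\kappa>0$ the discrepancy comes from a slip in the final simplification in \cite[Section~2.6]{GMR}. The last numbered formula of that section is still correct. It expresses transversality as the nonvanishing of
$$
 2(\zeta+dk^2-2\rho)+\frac{4\rho(\zeta-\rho)}{(\zeta-2\rho)^2-\Delta}\bigl(2\zeta+2dk^2-3(1+\kappa^2)\rho-2\kappa\bigr).
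$$
Since $\zeta+dk^2-2\rho=\pm\sqrt\Delta$, the last bracket is $\pm2\sqrt\Delta+\Delta'/2$, and the whole expression equals $2T_\pm/((\zeta-2\rho)^2-\Delta)$. So \eqref{eq:T} is precisely the transversality condition of \cite{GMR}, correctly evaluated. With \eqref{eq:Told} the statement is false, as our second result shows.

\begin{thm}\label{thm:counter}
For every sufficiently small $\kappa>0$ there are $d,f>0$ and a constant solution $(\zeta,a_0)$ of \eqref{eq:LL} with $k_1=1$, $k_2\notin\N$ and $\widetilde T_+\neq0$ which is not a bifurcation point.
\end{thm}

The printed statement can fail only where the integer among $k_{1,2}$ has a local extremum along the curve. At all other points it is proved in Remark~\ref{rem:crossing}.

\medskip

The proof in \cite{GMR} applies the Crandall-Rabinowitz theorem in a space of even functions. This requires Fredholm theory, the kernels of the linearization and of its adjoint (in two cases), the tangent vector of the curve, and the pairing of these three vectors with the second derivative of the nonlinearity. Turning points of the curve are left out, because there the kernel contains constants.

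We need none of these ingredients. The derivative $a'$ of a solution solves the linearized equation exactly. For an even solution this gives
$$
 a'(\pi)=B\,a''(0)
$$
with a real $2\times2$ matrix $B$, and at a constant solution
$$
 \det B=\frac{\sin\pi k_1}{k_1}\cdot\frac{\sin\pi k_2}{k_2}.
$$
The hypotheses of (ii) say that this product has a simple zero. We show that $a''(0)$ can be used as a coordinate, and then (ii) follows from the implicit function theorem in the plane. Turning points, where one of $k_{1,2}$ vanishes, need no separate treatment since $\sin(\pi k)/k\to\pi$ as $k\to0$. Part (iii) follows from one integration by parts in the same linear equation.

Several of these ideas are borrowed. The parameter $\zeta-|a_0|^2$ (up to a substitution) and the restriction to even solutions are taken from \cite{MR}. Shooting between two points of symmetry is classical for reversible systems, see Devaney \cite{De}. Dividing by the amplitude before using the implicit function theorem is the idea behind \cite{CR}. The equation for $a'$ and the pointwise estimate that we use for (iii) appear in Sections~3 and~4 of \cite{GMR}, in the proofs of other results. What we add is the coordinate $a''(0)$ and the resulting factorization of the shooting map.

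Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:counter} serves only to justify the correction.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We identify $\C$ with $\R^2$, and real-linear maps of $\C$ with real $2\times2$ matrices. The differential equation in \eqref{eq:LL} can be written as
\begin{equation}\label{eq:ode}
 \i d\,a''=\bigl(1+\kappa|a|^2+\i(\zeta-|a|^2)\bigr)a-f .
\end{equation}
Its solutions are smooth, and $y=a'$ satisfies
\begin{equation}\label{eq:lin}
 y''+N(\zeta,a)y=0,
\end{equation}
where
$$
 d\,N(\zeta,a)y:=\bigl(2|a|^2-\zeta+\i(1+2\kappa|a|^2)\bigr)y+(1+\i\kappa)a^2\bar y .
$$

\subsection{Proof of (i)}

\begin{lem}\label{lem:coord}
For each $(s,w)\in\R\times\C$ the equation
$$
 (1+\kappa|z|^2+\i s)z=f+\i dw
$$
has exactly one solution $z=z(s,w)\in\C$, and $z$ is a smooth function of $(s,w)$.
\end{lem}

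\begin{proof}
The equation holds if and only if $z=(f+\i dw)/(1+\kappa\rho+\i s)$, where $\rho\ge0$ solves
\begin{equation}\label{eq:rho}
 \rho\bigl((1+\kappa\rho)^2+s^2\bigr)=|f+\i dw|^2 ,
\end{equation}
and then $\rho=|z|^2$. The left side of \eqref{eq:rho} vanishes at $\rho=0$. For $\rho\geq0$ its $\rho$-derivative is
\begin{equation}\label{eq:E}
 E:=s^2+1+4\kappa\rho+3\kappa^2\rho^2=s^2+\rho^2-\Delta(\rho)\ge1 .
\end{equation}
Hence $\rho$ exists, is unique, and is smooth in $(s,w)$.
\end{proof}

Take $w=0$ and $s=\zeta-|a_0|^2$. By \eqref{eq:ode} the constant solutions are exactly
$$
 a_0(s)=z(s,0),\qquad \zeta(s)=s+\rho(s),\qquad \rho(s):=|z(s,0)|^2\qquad(s\in\R).
$$
This is a smooth embedding of $\R$, because it has the smooth left inverse $(\zeta,a_0)\mapsto\zeta-|a_0|^2$. It is unbounded, because $\zeta(s)\ge s$. \qed

\subsection{Proof of (ii) -- reduction to the plane}

Let the given point correspond to $s=s_0$. Denote by $a=a_{s,w}$ the solution of \eqref{eq:ode} with
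$$
 \zeta=s+|z(s,w)|^2,\qquad a(0)=z(s,w),\qquad a'(0)=0 .
$$
It is even, and $a''(0)=w$ by Lemma~\ref{lem:coord}. It is the constant $a_0(s)$ for $w=0$, and it is nonconstant for $w\ne0$. For $(s,w)$ near $(s_0,0)$ it therefore exists on $[-\pi,\pi]$ and depends smoothly on $(s,w)$ in $C^2([-\pi,\pi])$. If $a'(\pi)=0$, then its Cauchy data at $\pm\pi$ agree, so that it solves \eqref{eq:LL}.

Put $B(s,w):=Y(\pi)$, where the matrix function $Y$ solves
$$
 Y''+N(\zeta,a_{s,w}(x))Y=0,\qquad Y(0)=0,\qquad Y'(0)=\Id .
$$
Then $B$ is smooth. The function $y=a_{s,w}'$ solves \eqref{eq:lin} with $y(0)=0$ and $y'(0)=w$, whence
\begin{equation}\label{eq:factor}
 a_{s,w}'(\pi)=B(s,w)w .
\end{equation}

\subsection{Proof of (ii) -- the determinant has a simple zero}

For $w=0$ the matrix $N$ does not depend on $x$. Thus $B(s,0)=S(N)$ with the entire function $S(\lambda):=\sin(\pi\sqrt\lambda)/\sqrt\lambda$. The zeros of $S$ are $1,4,9,\dots$, and they are simple.

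A map $y\mapsto py+q\bar y$ has trace $2\Re p$ and determinant $|p|^2-|q|^2$, so its eigenvalues are $\Re p\pm\sqrt{|q|^2-(\Im p)^2}$. For $dN$ the radicand is $(1+\kappa^2)\rho^2-(1+2\kappa\rho)^2=\Delta(\rho)$. Hence $N$ has the eigenvalues $k_1^2,k_2^2$ from \eqref{eq:k}, and
\begin{equation}\label{eq:det}
 \det B(s,0)=S\bigl(k_1^2(s)\bigr)\,S\bigl(k_2^2(s)\bigr).
\end{equation}
By assumption exactly one factor vanishes at $s_0$. In particular $k_1^2$ and $k_2^2$ are real and distinct there, that is, $\Delta>0$.

Along the curve we have $dk_{1,2}^2=\rho-s\pm\sqrt{\Delta(\rho)}$. Writing a dot for the $s$-derivative, we get $E\dot\rho=-2s\rho$ from \eqref{eq:rho} and $E+2s\rho=\zeta^2-\Delta$ from \eqref{eq:E}. Therefore
$$
 E\,\partial_s\bigl(dk_{1,2}^2\bigr)
 =-(2s\rho+E)\mp\frac{s\rho\,\Delta'}{\sqrt\Delta}
 =\mp\frac{T_\pm}{\sqrt\Delta}.
$$
By \eqref{eq:T}, the zero of $\det B(\cdot,0)$ at $s_0$ is simple.

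\subsection{Proof of (ii) -- the bifurcating branch}

Choose a unit vector $\xi=\e^{\i\theta_0}$ with $B(s_0,0)\xi=0$, and set
$$
 G(s,\theta,r):=B(s,r\e^{\i\theta})\,\e^{\i\theta}\in\R^2 .
$$
Then $G(s_0,\theta_0,0)=0$. Differentiate the identity $\det B=\det\bigl(B\xi,B(\i\xi)\bigr)$ with respect to $s$ at $(s_0,0)$. Since $B\xi=0$ there, we obtain
$$
 0\neq\partial_s\det B=\det\bigl(\dot B\xi,B(\i\xi)\bigr)=\det(\partial_sG,\partial_\theta G)\big|_{(s_0,\theta_0,0)} .
$$
The implicit function theorem gives smooth functions $s(r),\theta(r)$ for small $|r|$ with $s(0)=s_0$ and $G(s(r),\theta(r),r)=0$. Put $w(r)=r\e^{\i\theta(r)}$. By \eqref{eq:factor} the functions $a_{s(r),w(r)}$ solve \eqref{eq:LL}. They are nonconstant for $r\neq0$, and together with their values of $\zeta$ they form a smooth branch through $(\zeta(s_0),a_0(s_0))$. \qed

\subsection{Proof of (iii) -- absence of bifurcation points}

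Let $a$ solve \eqref{eq:LL} and let $y=a'$. Multiply \eqref{eq:lin} by $d\bar y$, integrate over $\T$ and take imaginary parts. With $\alpha:=\sqrt{1+\kappa^2}-2\kappa$ this gives
\begin{equation}\label{eq:energy}
\begin{aligned}
 0&=\int_\T\Bigl((1+2\kappa|a|^2)|y|^2+\Im\bigl((1+\i\kappa)a^2\bar y^2\bigr)\Bigr)dx\\
 &\ge\int_\T(1-\alpha|a|^2)|y|^2\,dx .
\end{aligned}
\end{equation}
So a nonconstant solution satisfies $\alpha|a(x)|^2\ge1$ at some point $x$. Convergence in $H^2(\T)$ is uniform, and hence $\alpha\rho\ge1$ at every bifurcation point. This forces $\kappa<1/\sqrt3$ and
$$
 \rho\ge\rho_\kappa:=\frac1\alpha=\frac{2\kappa+\sqrt{1+\kappa^2}}{1-3\kappa^2}>1 .
$$
Now \eqref{eq:rho} with $w=0$ yields $f^2\ge\rho_\kappa(1+\kappa\rho_\kappa)^2=h(\kappa)>1$, so that $\kappa\le\kappa_*$. The proof of Theorem~\ref{thm:main} is complete. \qed

\begin{remark}\label{rem:crossing}
For the existence of a bifurcation point, \eqref{eq:T} can be weakened. Suppose that exactly one $k_j$ belongs to $\N$ at $s_0$, and that $s\mapsto k_j(s)$ has no local extremum there. By \eqref{eq:det}, $\det B(\cdot,0)$ takes opposite signs at points $s_-,s_+$ arbitrarily close to $s_0$. For small $r>0$ the loops $\theta\mapsto G(s_\pm,\theta,r)$ have the different winding numbers $\sign\det B(s_\pm,0)$ about the origin. Hence $G(\cdot,\cdot,r)$ has a zero with $s$ between $s_-$ and $s_+$, and $s_0$ gives a bifurcation point. This is the planar case of Krasnosel'skii's degree argument \cite{Kr}.
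\end{remark}

\begin{remark}
For $\kappa\ge1/\sqrt3$ we have $\alpha\le0$, and \eqref{eq:energy} shows that every solution of \eqref{eq:LL} is constant. This is the stationary part of \cite[Theorem~4]{GMR}. The same computation applies to solutions in $\C+H^2(\R)$ on the real line.
\end{remark}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

We arrange that the curve of constant solutions touches the threshold of a supercritical bifurcation without crossing it. Write $\mu=(\kappa,d,\zeta,f)$. For $\mu_0=(0,1,1,1)$ the constant $a=1$ solves \eqref{eq:LL}. Supercriticality at this point is known \cite{LL,MOT}. We prove it in the form that we need, with all four parameters varying.

\begin{lem}\label{lem:super}
There are open neighbourhoods $U$ of $\mu_0$ in $\R^4$ and $V$ of $1$ in $H^2(\T)$ with the following property. For $\mu\in U$, equation \eqref{eq:LL} has a constant solution $a_0(\mu)\in V$. If $\det\bigl(\Id-N(\zeta,a_0(\mu))\bigr)\ge0$, then it has no nonconstant solution in $V$.
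\end{lem}

\begin{proof}
Let $F(\mu,a)$ be the left side of \eqref{eq:LL} divided by $d$. Its linearization at a constant acts on the coefficients of $\cos jx$ and $\sin jx$ as $M_j=j^2\Id-N$. At $(\mu_0,1)$,
$$
 M_j=\begin{pmatrix}j^2-2&1\\-1&j^2\end{pmatrix},\qquad \det M_j=(j^2-1)^2 .
$$
As $M_0$ is invertible, the constant $1$ continues to a smooth family $a_0(\mu)$. For small $r\in\R$ consider the problem
\begin{equation}\label{eq:aux}
 F(\mu,a)=\lambda\cos x+\nu\sin x,\qquad \frac1\pi\int_\T(\Re a)\,\e^{\i x}\,dx=r
\end{equation}
for $(a,\lambda,\nu)\in H^2(\T)\times\R^2$ near $(1,0,0)$. Its linearization at $\mu_0$ is an isomorphism onto $L^2(\T)\times\C$. Indeed, $M_j$ is invertible for $j\ne1$ with $M_j^{-1}=O(j^{-2})$, and on each of $\cos x$, $\sin x$ we get the invertible map $(u,v,\lambda)\mapsto(v-u-\lambda,v-u,u)$.

So \eqref{eq:aux} has a locally unique solution, smooth in $(\mu,r)$, which equals $(a_0(\mu),0,0)$ for $r=0$. By uniqueness, the reflection $x\mapsto-x$ shows that $a$ is even and $\nu=0$, and the shift by $\pi$ shows that $\lambda$ is odd in $r$. Thus
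$$
 \lambda=\lambda_1(\mu)r+\lambda_3(\mu,r)r^3\qquad\text{with $\lambda_3$ continuous}.
$$
Every nonconstant solution of \eqref{eq:LL} near $1$ has a translate which solves \eqref{eq:aux} with $\lambda=\nu=0$ and some small $r\neq0$. It therefore suffices to show that $\lambda_1$ has the sign of $\det M_1$ and that $\lambda_3(\mu_0,0)>0$.

At first order in $r$ we have $\partial_ra=(1+\i\eta)\cos x$ with $\eta\in\R$ and $M_1(1,\eta)^T=(\lambda_1,0)^T$. Hence $\lambda_1=\det M_1/(M_1)_{22}$, and $(M_1)_{22}$ is close to $1$. This proves the first claim.

For $\mu=\mu_0$ and $a=1+u+\i v$ with real $u,v$, the equation in \eqref{eq:aux} reads
\begin{align*}
 -u''-2u+v&=3u^2+v^2+u(u^2+v^2)+\lambda\cos x,\\
 -v''-u&=2uv+v(u^2+v^2).
\end{align*}
Here $\eta=1$ and $\lambda_1=0$, so the terms of order $r^2$ on the right are $(2,1)^T(1+\cos2x)$. Inverting $M_0$ and $M_2$ gives
\begin{align*}
 u&=r\cos x+r^2\bigl(-1+\tfrac79\cos2x\bigr)+O(r^3),\\
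 v&=r\cos x+\tfrac49r^2\cos2x+O(r^3).
\end{align*}
The difference $g=u-v=O(r^2)$ satisfies
$$
 -g''-g=2u^2+g^2+g(u^2+v^2)+\lambda\cos x .
$$
Testing with $\cos x$, we find
$$
 \lambda=-\frac2\pi\int_\T u^2\cos x\,dx+O(r^4)=\frac{22}9r^3+O(r^4),
$$
which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $0<\kappa<1/\sqrt3$ and $f>\sqrt{h(\kappa)}$. The curve of constant solutions does not depend on $d$. The only positive zero of $\Delta$ is $\rho_\kappa$, and it is simple. By \eqref{eq:rho}, $\rho(s)\ge\rho_\kappa$ holds exactly for
$$
 |s|\le s_1:=\sqrt{(f^2-h(\kappa))/\rho_\kappa}.
$$
Moreover $\dot\rho=-2s\rho/E\neq0$ for $s\neq0$. So $\Delta(\rho(s))$ is positive for $|s|<s_1$, is negative for $|s|>s_1$, and has simple zeros at $\pm s_1$. Define
$$
 d:=\max_{|s|\le s_1}\Bigl(\rho(s)-s+\sqrt{\Delta(\rho(s))}\Bigr)>0 .
$$
The square root rises with infinite slope from both endpoints, so the maximum is attained at an interior point $s_0$. There $k_1=1$ and $k_2^2<1$, whence $k_2\notin\N$. Along the whole curve we have
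\begin{equation}\label{eq:nonneg}
 \det(\Id-N)=(1-k_1^2)(1-k_2^2)\ge0 ,
\end{equation}
since the two factors are nonnegative for $|s|\le s_1$ and complex conjugate otherwise.

Let $f\searrow\sqrt{h(\kappa)}$. Then $s_1\to0$, and at $s_0$ we get
$$
 \rho,\ \zeta,\ d\to\rho_\kappa,\qquad a_0\to\sqrt{\rho_\kappa},\qquad \widetilde T_+\to-8\kappa\rho_\kappa^2\neq0 .
$$
Both $\rho_\kappa$ and $h(\kappa)$ tend to $1$ as $\kappa\to0$. For every small $\kappa>0$ we can therefore choose $f$ such that $\widetilde T_+\ne0$, $(\kappa,d,\zeta(s_0),f)\in U$ and $a_0(s_0)\in V$. For $\zeta$ near $\zeta(s_0)$ the constant $a_0(\mu)$ of Lemma~\ref{lem:super} lies on the curve, so it satisfies \eqref{eq:nonneg}. Hence $V$ contains no nonconstant solution for such $\zeta$, and $(\zeta(s_0),a_0(s_0))$ is not a bifurcation point.
\end{proof}

\end{document}
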